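\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\ta}{{}^\tau}
\newcommand{\s}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}

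\begin{document}

\title[Finiteness of the cuspidal cohomology]{A short proof of the finiteness of the cuspidal cohomology of stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a split reductive group $G$ and a curve over a finite field. C.~Xue defined the cuspidal part of the $\ell$-adic cohomology of the stacks of $G$-shtukas and proved, by induction on the semisimple rank, that it is finite-dimensional. We give a direct proof in the same generality. We order the Harder--Narasimhan strata by the Euclidean norm of their type, and show that only finitely many strata can be the last one needed to support a cuspidal class.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $\Fq$, a prime $\ell\nmid q$, a connected split reductive group $G$ over $\Fq$, and a curve $X$ over $\Fq$ which is smooth, projective and geometrically connected. Write $F$, $\mathbb A$, $\mathbb O$ for the function field, the ad\`eles and the integral ad\`eles. Fix also a lattice $\Xi$ in the center of $G(\mathbb A)$, as in \ref{sss-Xi}.

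By a theorem of Harder (\cite{harder} Theorem 1.2.1), the cusp forms of given level on $G(F)\backslash G(\mathbb A)/\Xi$ form a finite-dimensional space. To a level $N\subset X$, a finite set $I$ and a representation $W$ of $\wh G^I$, Varshavsky \cite{var} and V.~Lafforgue \cite{vincent} attach a stack of shtukas and its cohomology groups with compact support $H^j_{G,N,I,W}$. For $I=\emptyset$ one recovers the automorphic forms with compact support. In \cite{xue}, Xue constructed constant term morphisms on these groups, defined $H^{j,\,\mathrm{cusp}}_{G,N,I,W}$ as their common kernel, and proved the following conjecture of V.~Lafforgue.

\begin{thm}[\cite{xue} Theorem 0.0.1; see Theorem \ref{thm-main}]\label{thm-intro}
For all $G$, $\Xi$, $N$, $I$, $W$ and $j$, we have $\dim_{\Ql}H^{j,\,\mathrm{cusp}}_{G,N,I,W}<\infty$.
\end{thm}

The purpose of this paper is to give a simpler proof.

\medskip

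The cohomology for $G$, or for a Levi subgroup $M$, is an inductive limit over Harder--Narasimhan truncations. Unlike for functions, the transition maps have no obvious reason to be injective. So if a cuspidal class is lifted to a truncation, one only knows that its constant term dies in some larger truncation. Xue overcomes this by proving that the transition maps are injective for sufficiently regular truncations. Injectivity for the Levi subgroups gives finiteness for $G$, which in turn gives injectivity for $G$; the proof is a simultaneous induction on the semisimple rank for three statements (\cite{xue} Proposition 5.1.5). This proposition is used again in \cite{xue-hecke}, and is extended to integral coefficients in \cite{xue-int}. We know of no other proof of the theorem.

We avoid both the injectivity and the induction. Order the strata by the Euclidean norm of their type, and let $\lambda$ be the last type needed to support a cuspidal class $c$. If infinitely many $\lambda$ occur, we may assume that $\lambda$ stays at bounded distance from a coweight $\nu$ which is central in a fixed Levi subgroup $M$ and very far from the other walls. To kill the constant term of slope $\nu$, we add the strata of type $\nu+\eta$, with $\eta$ bounded and in the span of the coroots of $M$. The point is that the union is still open. Indeed, $\eta$ raises the squared norm by a bounded amount, whereas subtracting a coroot $\check\alpha$ outside $M$ lowers it by an amount of the order of $\s{\nu,\alpha}$, and so leads to a stratum that was already there. On the enlarged open substack, the constant term is the restriction to a closed horosphere, which contains the stratum $\lambda$ and all the added strata. Hence $c$ comes from the complement, contrary to the choice of $\lambda$.

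This argument also shortens the geometry. It involves only $M$-bundles of bounded instability, which form a bounded family up to central twist. The contractibility of the corresponding horospheres takes about a page, and does not need the uniform estimates of \cite{DG15} Sections 9--10 or \cite{var} Theorem 2.25. No comparison of long exact sequences, as in \cite{xue} Appendix A, is needed either.

\medskip

From \cite{xue} we assume only the definition of the constant term morphisms, which is recalled below. We also borrow several ideas from that paper. Lemmas \ref{lem-i} and \ref{lem-pi} are weak forms of its contractibility results (Section 4), which build on \cite{var} and \cite{DG15}. The description of the fibers in \ref{sss-fiber}, and its use in Lemma \ref{lem-pi}, follow its Sections 4.3--4.5. Central twists and the stabilization of kernels appear in its Sections 5.3--5.4. Ordering strata by a norm is familiar from Atiyah--Bott \cite{AB} and Kirwan \cite{kirwan}. What is new here is the use of this order to replace the induction (Lemma \ref{lem-shell} and Section \ref{sec-finite}). We do not recover the injectivity of the transition maps, nor do we discuss the application of the theorem to Hecke-finite cohomology (\cite{xue} Section 6).

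\subsection*{Structure of the paper}
Section \ref{sec-reminder} recalls the objects that appear in the theorem. Section \ref{sec-norm} studies truncations by the norm. Section \ref{sec-horo} identifies a deep constant term with the restriction to a horosphere. Section \ref{sec-finite} deduces the theorem.

\subsection*{Notations and conventions}

\sssec{}
Choose a split maximal torus and a Borel subgroup $T\subset B\subset G$. Parabolic subgroups contain $B$ and are written $P=M\ltimes U$ with $T\subset M$. The center of $M$ is $Z_M$, and $\Gamma_M\subset\Gamma_G$ are the sets of simple roots. Let $\wh\Lambda$ be the coweight lattice and $\wh\Lambda^\Q=\wh\Lambda\otimes\Q$. We write $\lambda\le^M\mu$ if $\mu-\lambda$ is a nonnegative rational combination of simple coroots of $M$, and $\le$ for $\le^G$. ``Dominant'' refers to $G$.

\sssec{}
Choose a scalar product on $\wh\Lambda^\Q$ invariant under the Weyl group. Then $(\lambda,\check\alpha)=\frac12|\check\alpha|^2\s{\lambda,\alpha}$ for each root $\alpha$. Let $\pr_M$ be the orthogonal projection onto $\Hom(\mathbb G_m,Z_M)\otimes\Q$; its kernel is spanned by the coroots of $M$. Put $A_M=\pr_M(\wh\Lambda)$ and $A=\bigcup_M A_M$, where $M=G$ is allowed. The set $A$ is contained in a lattice.

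\sssec{}
A statement holds \emph{for deep enough} $\nu\in A_M$ if, for some $t\ge0$, it holds whenever $\s{\nu,\alpha}\ge t$ for all $\alpha\in\Gamma_G-\Gamma_M$. Note that then $\s{\nu,\beta}\ge t$ for every root $\beta$ of $U$.

\sssec{}
The data $N,I,W,j$ are fixed and dropped from the notation. Let $k$ be an algebraic closure of the function field of $X^I$, let $(x_i)\in X^I(k)$ be the generic point, and let $x$ be the divisor $\sum x_i$. All stacks are over $k$. For a $k$-scheme $S$ we put $X_S=X\times_{\Fq}S$, and $\ta(-)$ is the pullback by $\Id_X\times\mathrm{Frob}_S$. Functors on $\Ql$-sheaves are derived, as in \cite{LO}. For a stack locally of finite type, $H^j_c$ is the inductive limit of the $H^j_c$ of its open substacks of finite type.

\section{Reminder of shtukas and constant term morphisms}\label{sec-reminder}

Nothing in this section is new.

\subsection{Harder--Narasimhan types}

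\sssec{}\label{sss-HN}
Consider bundles on $X_K$, with $K\supset k$ algebraically closed. The \emph{slope} of an $M$-bundle is the element $\nu\in A_M$ such that the line bundle attached to each character $\chi$ of $M$ has degree $\s{\nu,\chi}$. For a $P$-bundle $\mc P$, we always denote by $\mc G$ and $\mc M$ the induced $G$-bundle and $M$-bundle. The slope of $\mc P$ is that of $\mc M$. We use the following facts, for $G$ and for its Levi subgroups (\cite{behrend}, \cite{schieder} Theorem 2.1, \cite{DG15} 7.3--7.4).

(a) A $G$-bundle $\mc G$ has a unique \emph{canonical} reduction: a reduction to a parabolic subgroup, with Levi subgroup $L$ say, whose $L$-bundle is semistable and whose slope is positive on $\Gamma_G-\Gamma_L$. This slope is the \emph{type} $\HN(\mc G)$. It is a dominant element of $A$, and $\pr_G\HN(\mc G)$ is the slope of $\mc G$.

(b) Every parabolic reduction of $\mc G$ has slope $\le\HN(\mc G)$.

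(c) For $\mu$ dominant, the bundles of type $\le\mu$ form an open substack of finite type of $\Bun_G$.

Since $\mathrm{Frob}_K$ is an automorphism, $\mc G$ and $\ta\mc G$ have the same type.

\begin{lem}\label{lem-HN}
{\rm(a)} If $\mc P$ has slope $\nu$, then $\nu\le\HN(\mc M)\le\HN(\mc G)$.

{\rm(b)} Let $\lambda$ be dominant and positive on $\Gamma_G-\Gamma_M$. If $\HN(\mc M)=\lambda$, then $\HN(\mc G)=\lambda$. Conversely, a $G$-bundle of type $\lambda$ has exactly one $P$-reduction with $\HN(\mc M)=\lambda$.
\end{lem}

\begin{proof}
The canonical reduction of $\mc M$ determines a reduction of $\mc P$ to a smaller parabolic subgroup of $G$, with the same Levi bundle. So (a) follows from \ref{sss-HN} (b) for $M$ and for $G$. If $\HN(\mc M)=\lambda$ is as in (b), this reduction is the canonical one of $\mc G$, and it induces $\mc P$. Conversely, the canonical reduction of a $G$-bundle of type $\lambda$ is to a subgroup of $P$, and it induces a $P$-reduction with $\HN(\mc M)=\lambda$.
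\end{proof}

\subsection{Stacks of shtukas}

\sssec{}
Let $\mc S_G$ and $\mc S_M$ be the Satake sheaves of $W$ and $W|_{\wh M^I}$ on the affine grassmannians of $G$ and $M$ at $x$. We denote their supports by $\Gr_G$ and $\Gr_M$. Let $\Gr_P$ be the reduced inverse image of $\Gr_G$ in the affine grassmannian of $P$. This gives schemes of finite type $\Gr_G\leftarrow\Gr_P\to\Gr_M$. Fix a multiple $D=dx$ so large that, for $H=G,P,M$, the positive loop group acts on $\Gr_H$ through the Weil restriction $H_D$ of $H$ from $D$ to $k$.

An \emph{$H$-shtuka} over $S$ is an $H$-bundle $\mc H$ on $X_S$ with a level structure on $N$, together with an isomorphism $\phi:\mc H\to\ta\mc H$ over $X_S-x$ which respects the level structures and whose relative position at $x$ lies in $[H_D\backslash\Gr_H]$. Its slope and type are those of $\mc H$.

\sssec{}
Let $\Cht_G$ be the stack of $G$-shtukas. Let $\Cht_P$ and $\Cht_M$ be obtained from the stacks of $P$-shtukas and $M$-shtukas by applying $(-)\times^{P(\mc O_N)}G(\mc O_N)$; they carry a prime in \cite{xue}. We get Deligne--Mumford stacks, of finite type over $\Bun_G$, $\Bun_P$, $\Bun_M$ respectively, and morphisms of finite type
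\[
\Cht_G\xleftarrow{\ i\ }\Cht_P\xrightarrow{\ \pi\ }\Cht_M .
\]
The morphism $\pi$ is a disjoint union of copies of the morphism from $P$-shtukas to $M$-shtukas. The level structures on an $H$-shtuka form an $H(\mc O_N)$-torsor, by Lang's theorem. Hence a geometric point of $\Cht_P$ is a geometric point of $\Cht_G$ together with a $P$-reduction $\mc P$ which $\phi$ carries to $\ta\mc P$.

Let $\mc F_G$ and $\mc F_M$ be the pullbacks of $\mc S_G$ and $\mc S_M$ by the morphisms $\Cht_H\to[H_D\backslash\Gr_H]$. A superscript $\delta\in A_G$ or $\nu\in A_M$ indicates the open and closed substack of given slope. We put
\[
H_G^\delta=H^j_c(\Cht_G^\delta,\mc F_G),\qquad H_M^\nu=H^j_c(\Cht_M^\nu,\mc F_M).
\]

\subsection{Constant term morphisms}

\sssec{}\label{sss-ingredients}
Factor $\pi$ as
\[
\Cht_P\xrightarrow{\ \pi_d\ }\wt{\Cht}_M:=\Cht_M\times_{[M_D\backslash\Gr_M]}[P_D\backslash\Gr_P]\xrightarrow{\ p\ }\Cht_M .
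\]
Let $\mc K$ be the pullback of $\mc S_G$ to $\wt{\Cht}_M$, so that $\pi_d^*\mc K=i^*\mc F_G$, and let $m=\dim U_D$. The definition in \cite{xue} Section 3 has three ingredients.

(a) The restriction $i_\nu$ of $i$ to $\Cht_P^\nu$ is representable and proper. This is \cite{var} Proposition 5.7 and its proof, and uses that $(x_i)$ is generic. (It is enough to know this for maximal $P$, since a $P$-reduction is a family of reductions to maximal parabolic subgroups subject to a closed condition.)

(b) There is an isomorphism $p_!\mc K[-2m](-m)\simeq\mc F_M$. It comes by base change from the compatibility of the geometric Satake equivalence with restriction to $\wh M$ (\cite{BG} Theorem 4.3.4, \cite{BR} Proposition 15.2): on the part of $\Gr_M$ of degree zero, the only one met by shtukas, the $!$-direct image of $\mc S_G|_{\Gr_P}$ is $\mc S_M$.

(c) The morphism $\pi_d$ is smooth of relative dimension $m$.

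\sssec{}\label{sss-fiber}
We recall why (c) holds, since we will need the fibers of $\pi_d$. Locally for the smooth topology, an $S$-point of $\wt{\Cht}_M$ is given by a point $s\in\Gr_P(S)$, an $M$-bundle $\mc M'$ with level structure on $N+D$, and an isomorphism $\ta(s\cdot\mc M')\simeq\mc M'$ respecting the level structures on $N$. Here $s\cdot(-)$ is the modification at $x$ prescribed by $s$, and the bundle underlying the $M$-shtuka is $s\cdot\mc M'$.

For $E=N$ or $N+D$, let $\mc Y_E$ be the smooth $S$-stack of liftings of $\mc M'$, with its level structure on $E$, to a $P$-bundle $\mc P'$ with level structure on $E$. There are two $S$-morphisms
\[
f_1,f_2:\mc Y_{N+D}\to\mc Y_N,\qquad f_1(\mc P')=\mc P',\quad f_2(\mc P')=\ta(s\cdot\mc P').
\]
By the definition of a $P$-shtuka, the fiber of $\pi_d$ over $S$ is the stack
\begin{equation}\label{eq-fiber}
\mc Z=\{\,y\in\mc Y_{N+D}\text{ with an isomorphism }f_2(y)\simeq f_1(y)\,\}.
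\end{equation}
Now $f_1$ is a $U_D$-torsor and $f_2$ has zero differential relative to $S$. So $(f_1,f_2)$ is transversal to the diagonal, and $\mc Z$ is smooth of dimension $m$ over $S$, as in the proof of \cite{vincent} Proposition 2.8.

\sssec{}\label{sss-CT}
The trace map of $\pi_d$ and (b) give a morphism
\begin{equation}\label{eq-kappa}
\kappa:\ \pi_!i^*\mc F_G=p_!(\pi_d)_!\pi_d^*\mc K\longrightarrow p_!\mc K[-2m](-m)\simeq\mc F_M .
\end{equation}
Let $\nu\in A_M$ and $\delta=\pr_G\nu$. Let $\mc U\subset\Cht_G^\delta$ and $\mc V\subset\Cht_M^\nu$ be open substacks of finite type such that $i_\nu^{-1}\mc U\subset\pi^{-1}\mc V$. Proper pullback, extension by zero and $\kappa$ define the \emph{constant term morphism}
\begin{equation}\label{eq-CT}
H^j_c(\mc U,\mc F_G)\to H^j_c(i_\nu^{-1}\mc U,i^*\mc F_G)\to H^j_c(\pi^{-1}\mc V,i^*\mc F_G)\to H^j_c(\mc V,\mc F_M).
\end{equation}
Each arrow commutes with enlarging $\mc U$ and $\mc V$. In the limit we obtain $C^{P,\nu}:H_G^\delta\to H_M^\nu$.

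\sssec{}\label{sss-Xi}
The group $\Xi\subset Z_G(\mathbb A)$ is assumed to inject, with finite index, into $Z_G(F)\backslash Z_G(\mathbb A)/Z_G(\mathbb O)$. It is torsion free, because the torsion of $Z_G(\mathbb A)$ lies in $Z_G(\mathbb O)$. By the finiteness of the class number, the degree embeds $\Xi$ in $A_G$ with finite index. The action of $\Xi$ on $\Cht_G$, $\Cht_P$ and $\Cht_M$ translates $\delta$, respectively $\pr_G\nu$. So dividing by $\Xi$ amounts to restricting $\delta$ to a finite set $\Delta$ of representatives of $A_G/\Xi$, and
\[
H^j_{G,N,I,W}=\bigoplus_{\delta\in\Delta}H_G^\delta .
\]
The constant term along $P$ of \cite{xue} Definition 3.5.10 is the limit, over Harder--Narasimhan truncations, of the product over $\nu$ of the maps \eqref{eq-CT}. Its components are the $C^{P,\nu}$. Therefore $H^{j,\,\mathrm{cusp}}_{G,N,I,W}$, the intersection of its kernels for all $P\ne G$, is contained in $\bigoplus_{\delta\in\Delta}H_0^\delta$, where
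\[
H_0^\delta:=\bigcap_{P\ne G}\ \ \bigcap_{\nu\in A_M,\ \pr_G\nu=\delta}\Ker C^{P,\nu}\ \subset\ H_G^\delta .
\]

\section{Truncations by the norm}\label{sec-norm}

From now on we fix $\delta\in A_G$, and we denote by $\Sigma$ the set of dominant $\lambda\in A$ with $\pr_G\lambda=\delta$. Bounded subsets of $\Sigma$ are finite.

\subsection{Norm and dominance order}

\begin{lem}\label{lem-norm}
There is $\varepsilon>0$ with the following property. Let $\lambda\le\mu$ be distinct dominant elements of $A$. Then $|\lambda|<|\mu|$, and
\begin{equation}\label{eq-norm}
|\mu|^2-|\lambda|^2\ \ge\ \varepsilon\,\s{\lambda+\mu,\alpha}
\end{equation}
for every $\alpha\in\Gamma_G$ whose coroot occurs in $\mu-\lambda$.
\end{lem}

\begin{proof}
Write $\mu-\lambda=\sum n_\alpha\check\alpha$. Then
\[
|\mu|^2-|\lambda|^2=(\lambda+\mu,\mu-\lambda)=\sum_\alpha\tfrac12n_\alpha|\check\alpha|^2\s{\lambda+\mu,\alpha}.
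\]
All terms are nonnegative and the $n_\alpha$ have bounded denominators, whence \eqref{eq-norm}. Also $|\mu|^2-|\lambda|^2=|\mu-\lambda|^2+2(\lambda,\mu-\lambda)>0$.
\end{proof}

\sssec{}\label{sss-trunc}
Call $\Omega\subset\Sigma$ \emph{saturated} if it contains every element of $\Sigma$ which is $\le$ an element of $\Omega$. If $\Omega$ is finite and saturated, the shtukas with type in $\Omega$ form an open substack of finite type $\Cht_G^\Omega$, by \ref{sss-HN} (c). We put $H_G^\Omega=H^j_c(\Cht_G^\Omega,\mc F_G)$.

The last line of the proof above also shows that $|\lambda|\le|\mu|$ if $\lambda$ is $M$-dominant and $\lambda\le^M\mu$. So for $b\ge0$ the condition
\[
|\HN(\mc M)-\nu|^2\le b,\quad\text{equivalently}\quad|\HN(\mc M)|^2\le|\nu|^2+b,
\]
defines an open substack of finite type $\Bun_M^{\nu,b}$ in the stack of $M$-bundles of slope $\nu$. Let $\Cht_M^{\nu,b}$ be its inverse image and $H_M^{\nu,b}=H^j_c(\Cht_M^{\nu,b},\mc F_M)$. The spaces $H_G^\Omega$ and $H_M^{\nu,b}$ are finite-dimensional, and $H_M^\nu=\varinjlim_bH_M^{\nu,b}$.

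For $\nu\in A_M$ with $\pr_G\nu=\delta$, we put
\[
Z(\nu,b)=\{\lambda\in\Sigma\ :\ \pr_M\lambda=\nu,\ |\lambda|^2\le|\nu|^2+b\}.
\]

\begin{lem}\label{lem-shell}
Fix $P$ and $b\ge0$. For deep enough $\nu\in A_M$ with $\pr_G\nu=\delta$, the elements of $Z=Z(\nu,b)$ are positive on $\Gamma_G-\Gamma_M$, and the following hold.

{\rm(a)} If $\lambda\in\Sigma$, $\mu\in Z$ and $\lambda\le\mu$, then $\lambda\in Z$ or $|\lambda|<|\nu|$.

{\rm(b)} Let $\mc P$ be a $P$-bundle of slope $\nu$. If one of $\HN(\mc M)$, $\HN(\mc G)$ has squared norm $\le|\nu|^2+b$, then $\HN(\mc M)=\HN(\mc G)\in Z$.
\end{lem}

\begin{proof}
Take $\nu$ so deep that
\begin{equation}\label{eq-deep}
\varepsilon\s{\xi,\alpha}>b\qquad\text{whenever }|\xi-\nu|^2\le b\text{ and }\alpha\in\Gamma_G-\Gamma_M .
\end{equation}
This applies to $\xi=\nu$ and to all $\xi\in Z$.

(a) If $\lambda\le^M\mu$, then $\pr_M\lambda=\nu$ and $|\lambda|\le|\mu|$, so $\lambda\in Z$. Otherwise a coroot outside $M$ occurs in $\mu-\lambda$. Then \eqref{eq-norm} and \eqref{eq-deep} give $|\lambda|^2<|\mu|^2-b\le|\nu|^2$.

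(b) Put $\lambda=\HN(\mc M)$ and $\mu=\HN(\mc G)$, so that $\nu\le\lambda\le\mu$. If $|\lambda|^2\le|\nu|^2+b$, then $\lambda$ is positive on $\Gamma_G-\Gamma_M$ by \eqref{eq-deep}, and $\mu=\lambda\in Z$ by Lemma \ref{lem-HN} (b). Suppose instead that $|\mu|^2\le|\nu|^2+b$. By \eqref{eq-norm} for the pair $\nu\le\mu$ and by \eqref{eq-deep}, no coroot outside $M$ occurs in $\mu-\nu$. Hence $\lambda\le^M\mu$, so $|\lambda|\le|\mu|$ and we are in the first case.
\end{proof}

\subsection{Twisting by the center of $M$}

\begin{lem}\label{lem-twist}
{\rm(a)} For every $a\ge0$ there is $b\ge a$ such that, for all $\nu\in A_M$,
\[
\Ker(H_M^{\nu,a}\to H_M^\nu)=\Ker(H_M^{\nu,a}\to H_M^{\nu,b}).
\]

{\rm(b)} Let $V$ be a representation of $P$ and $b\ge0$. There is a constant $r$ such that, for all $\nu\in A_M$ and all $\mc P$ with $\mc M\in\Bun_M^{\nu,b}$, the Harder--Narasimhan slopes of the vector bundle $V_{\mc P}$ lie between $\min_\chi\s{\nu,\chi}-r$ and $\max_\chi\s{\nu,\chi}+r$, where $\chi$ runs through the weights of $V$.
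\end{lem}

\begin{proof}
Fix a closed point $v$ of $X-N$. For $z\in\Hom(\mathbb G_m,Z_M)$, we twist $M$-bundles by the $Z_M$-bundle $z_*\mc O(v)$. This adds $\deg(v)z$ to the slope and to the type. The elements $\deg(v)z$ form a subgroup of finite index in $A_M$.

(a) The bundle $z_*\mc O(v)$ is defined over $\Fq$ and is trivialized near $N$ and $x$. So the twist is an automorphism of $\Cht_M$ over $[M_D\backslash\Gr_M]$, and it preserves $\mc F_M$. It identifies the inductive systems $(H_M^{\nu,b})_b$ for $\nu$ and for $\nu+\deg(v)z$. Hence only finitely many $\nu$ need be considered. For each of them a suitable $b$ exists, because $H_M^{\nu,a}$ is finite-dimensional.

(b) Using a Jordan--H\"older filtration, we may assume that $V$ is irreducible. Then $U$ acts trivially, $\s{\nu,\chi}$ does not depend on the weight $\chi$, and the twist tensors $V_{\mc M}$ with $\mc O(\s{z,\chi}v)$. So the twist changes the slopes of $V_{\mc M}$ and $\s{\nu,\chi}$ by the same amount, and again only finitely many $\nu$ need be considered. For each of them the slopes are bounded, because $\Bun_M^{\nu,b}$ is of finite type.
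\end{proof}

\section{Deep horospheres of bounded instability}\label{sec-horo}

We fix a proper parabolic subgroup $P$ and $b\ge0$. This section is devoted to the following statement, which will follow from Lemmas \ref{lem-i} and \ref{lem-pi}.

\begin{prop}\label{prop-horo}
Let $\nu\in A_M$ be deep enough, with $\pr_G\nu=\delta$, and let $Z=Z(\nu,b)$. Let $\Omega$ be any saturated set such that
\[
Z\subset\Omega\subset\{\lambda\in\Sigma:|\lambda|^2\le|\nu|^2+b\}.
\]
Then the locus $\Cht_G^Z$ of shtukas with type in $Z$ is closed in $\Cht_G^\Omega$, the constant term morphism $H_G^\Omega\to H_M^{\nu,b}$ is defined, and the sequence
\[
H^j_c(\Cht_G^\Omega-\Cht_G^Z,\mc F_G)\longrightarrow H_G^\Omega\longrightarrow H_M^{\nu,b}
\]
is exact.
\end{prop}

\subsection{The morphism $i$}

\begin{lem}\label{lem-i}
Let $\nu\in A_M$ be deep enough. Let $(\mc G,\phi)$ be a $G$-shtuka over an algebraically closed field $K$, and $\mc P$ a $P$-reduction of $\mc G$ with $\mc M\in\Bun_M^{\nu,b}$. Then $\phi$ carries $\mc P$ to $\ta\mc P$.
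\end{lem}

\begin{proof}
Let $\chi$ be the sum of the roots of $U$. It vanishes on the simple coroots of $M$ and is positive on the others. Let $V$ be the irreducible representation of $G$ of highest weight $\chi$, and $V^\chi$ its highest weight line. The reduced stabilizer of $V^\chi$ is $P$. The translates of $V^\chi$ by the unipotent radical opposite to $U$ span $V$. Hence every weight of $V/V^\chi$ is $\chi$ minus a nonempty sum of roots of $U$.

As $\Gr_G$ is of finite type, there is an integer $e$, independent of the shtuka, such that $\phi$ maps $V_{\mc G}$ into $V_{\ta\mc G}(ex)$. Consider the induced map
\[
(V^\chi)_{\mc P}\longrightarrow(V/V^\chi)_{\ta\mc P}(ex).
\]
Its source is a line bundle of degree $\s{\nu,\chi}$. By Lemma \ref{lem-twist} (b), the slopes of its target are at most
\[
\s{\nu,\chi}-\min_{\alpha\in\Gamma_G-\Gamma_M}\s{\nu,\alpha}+r+e|I| .
\]
So the map is zero for deep enough $\nu$. Thus $\phi$ carries $(V^\chi)_{\mc P}$ to $(V^\chi)_{\ta\mc P}$ over the reduced curve $X_K-x$, and therefore $\mc P$ to $\ta\mc P$.
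\end{proof}

\subsection{The morphism $\pi$}

\begin{lem}\label{lem-pi}
For deep enough $\nu\in A_M$, the morphism $\kappa$ of \eqref{eq-kappa} is an isomorphism over $\Cht_M^{\nu,b}$.
\end{lem}

\begin{proof}
Trace maps commute with base change (\cite{sga4} XVIII 2.9). So it suffices to show that the counit $g_!g^!\Ql\to\Ql$ is an isomorphism for every geometric fiber $g:\mc Z\to\Spec K$ of $\pi_d$ above $\Cht_M^{\nu,b}$. We use the description \eqref{eq-fiber}, in which now $\mc M'\in\Bun_M^{\nu,b}$.

Since $P=M\ltimes U$, the stack $\mc Y_E$ classifies the torsors under the sheaf $\mc U_E$ of sections of $U_{\mc M'}$ which are trivial on $E$. The group $U$ has a filtration by smooth normal subgroups of $P$ whose graded pieces $V_n$ are vector groups with a linear action of $M$ (\cite{sga3} XXVI 2.1); their weights are roots of $U$. So $\mc U_E$ is a successive extension of the vector bundles $(V_n)_{\mc M'}(-E)$. By Lemma \ref{lem-twist} (b), for deep enough $\nu$ their slopes exceed $\deg\Omega^1_X$, for $E=N$ and for $E=N+D$. Hence their $H^1$ vanishes.

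By d\'evissage, for every affine $K$-scheme $S$ all $\mc U_E$-torsors on $X_S$ are trivial, and the group functor $R_E:S\mapsto\mc U_E(X_S)$ is a successive extension of the vector groups $H^0(X_K,(V_n)_{\mc M'}(-E))$. So $R_E$ is an affine space as a scheme, and $\mc Y_E$ is its classifying stack.

Let $y:\Spec K\to\mc Y_{N+D}$ be the base point; it is an $R_{N+D}$-torsor. By \eqref{eq-fiber}, its pullback to $\mc Z$ is an $R_{N+D}$-torsor
\[
h:\ \mathrm{Isom}(f_2(y),f_1(y))\simeq R_N\longrightarrow\mc Z .
\]
Both $h$ and $g\circ h$ are smooth, with affine spaces as geometric fibers. Hence in
$g_!h_!h^!g^!\Ql\to g_!g^!\Ql\to\Ql$
the first arrow and the composition are isomorphisms. So is the second arrow.
\end{proof}

\subsection{Proof of Proposition \ref{prop-horo}}

By Lemma \ref{lem-shell} (b), we have
\[
i_\nu^{-1}(\Cht_G^\Omega)=\pi^{-1}(\Cht_M^{\nu,b}),
\]
and $i_\nu$ maps this stack into $\Cht_G^Z$. So \eqref{eq-CT} is defined for $\mc U=\Cht_G^\Omega$ and $\mc V=\Cht_M^{\nu,b}$. Its second arrow is the identity, and its third arrow is an isomorphism by Lemma \ref{lem-pi}.

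A $G$-bundle with type in $Z$ has exactly one $P$-reduction of slope $\nu$, and this reduction has $\mc M\in\Bun_M^{\nu,b}$ (Lemmas \ref{lem-shell} (b) and \ref{lem-HN} (b)). By Lemma \ref{lem-i}, every geometric point of $\Cht_G^Z$ therefore has exactly one preimage under $i_\nu$. Since $i_\nu$ is representable and proper, $\Cht_G^Z$ is closed in $\Cht_G^\Omega$, and proper base change identifies the first arrow of \eqref{eq-CT} with the restriction $H_G^\Omega\to H^j_c(\Cht_G^Z,\mc F_G)$. The long exact sequence of this closed substack gives the result. \qed

\section{Finiteness of the cuspidal cohomology}\label{sec-finite}

By \ref{sss-Xi}, Theorem \ref{thm-intro} is a consequence of the following.

\begin{thm}\label{thm-main}
The space $H_0^\delta$ is finite-dimensional.
\end{thm}

\sssec{}
List the elements $\lambda_1,\lambda_2,\dots$ of $\Sigma$ in order of nondecreasing norm, breaking ties arbitrarily. By Lemma \ref{lem-norm}, the sets $\Omega_n=\{\lambda_1,\dots,\lambda_n\}$, $n\ge0$, are saturated. We have $H_G^\delta=\varinjlim_nH_G^{\Omega_n}$.

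\begin{defi}
The \emph{leading type} of a nonzero class $c\in H_G^\delta$ is $\lambda_n$, where $n$ is the least integer such that $c$ comes from $H_G^{\Omega_n}$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Each $H_G^{\Omega_n}$ is finite-dimensional. So it suffices to show that the nonzero elements of $H_0^\delta$ have only finitely many leading types. Suppose that they have infinitely many.

(1) Choose a sequence of distinct such types $\lambda$ along which, for each $\alpha\in\Gamma_G$, the number $\s{\lambda,\alpha}$ either is bounded or tends to $+\infty$. Let $P$ be the parabolic subgroup for which $\Gamma_M$ consists of the roots of the first kind. It is proper, since bounded subsets of $\Sigma$ are finite.

Put $\nu=\pr_M\lambda$. The vector $\lambda-\nu$ depends linearly on the $\s{\lambda,\alpha}$, $\alpha\in\Gamma_M$. So $|\lambda-\nu|^2\le a$ for a constant $a$, and $\s{\nu,\alpha}\to+\infty$ for $\alpha\notin\Gamma_M$. Moreover $\nu\in A_M$ as soon as $\lambda$ is positive on $\Gamma_G-\Gamma_M$, for then $\lambda\in A_L$ forces $L\subset M$.

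Let $b\ge a$ be given by Lemma \ref{lem-twist} (a). Fix a term $\lambda=\lambda_n$ of the sequence such that $\nu$ is deep enough for Lemma \ref{lem-shell} and Proposition \ref{prop-horo} with this $b$. Let $c\in H_0^\delta$ have leading type $\lambda_n$, and lift it to $\tilde c\in H_G^{\Omega_n}$.

(2) Put $Z=Z(\nu,b)$ and $\Omega=\Omega_n\cup Z$. Note that $\lambda_n\in Z$. Since $|\nu|\le|\lambda_n|$, the set $\Omega_n$ contains all elements of $\Sigma$ of norm $<|\nu|$. So $\Omega$ is saturated, by Lemma \ref{lem-shell} (a). The elements of $\Omega_n$ have squared norm $\le|\lambda_n|^2\le|\nu|^2+a$. Hence Proposition \ref{prop-horo} applies to $\Omega$, and Lemma \ref{lem-shell} (b) gives $i_\nu^{-1}(\Cht_G^{\Omega_n})\subset\pi^{-1}(\Cht_M^{\nu,a})$. By \ref{sss-CT}, the constant term morphisms form a commutative diagram
\[
\xymatrix{
H_G^{\Omega_n}\ar[r]\ar[d] & H_G^{\Omega}\ar[r]\ar[d] & H_G^\delta\ar[d]^{C^{P,\nu}}\\
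H_M^{\nu,a}\ar[r] & H_M^{\nu,b}\ar[r] & H_M^\nu .
}
\]

(3) The image of $\tilde c$ in $H_M^\nu$ is $C^{P,\nu}(c)=0$. By the choice of $b$, its image in $H_M^{\nu,b}$ is already zero. By Proposition \ref{prop-horo}, its image in $H_G^\Omega$ comes from the open substack of shtukas with type in $\Omega-Z$. But $\Omega-Z\subset\Omega_{n-1}$, because $\lambda_n\in Z$. So $c$ comes from $H_G^{\Omega_{n-1}}$, which contradicts the definition of the leading type.
\end{proof}

\end{document}
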